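\documentclass[preprint,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{clm*}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{quest}{Question}

\newcommand{\CH}{\text{\rm\bf CH}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\cp}[1]{\mathrm{C}_p(#1)}
\newcommand{\Liminf}{\operatorname*{\underline{Lim}}}
\newcommand{\fin}{\mathtt{Fin}}
\newcommand{\seqn}[2]{\langle #1 :\ #2\in \omega \rangle}
\newcommand{\set}[2]{\{#1:\ #2\}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\begin{frontmatter}
\title{Unsplit sets and the Gerlits--Nagy problem}
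\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of S.~Bardyla, J.~\v Supina, and L.~Zdomskyy that $\pp=\cc$ implies the existence of a $\delta$-set of reals which is not a $\gamma$-set. It rests on one observation: a family of subsets of $\omega$ containing the finite sets is a $\delta$-set as soon as no set splits $\pp$ many of its members. The points of the example can then be chosen independently of each other, without transfinite recursion. A variation of the argument gives a $\pi$-set which is not a $\delta$-set under $\pp=\cc$, where the earlier construction used $\CH$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This note concerns three covering properties of a set of reals $X$, known as $\gamma$, $\delta$, and $\pi$. Each of them corresponds to a convergence property of the space $\cp{X}$ of continuous real functions with the pointwise topology. Property $\gamma$ corresponds to the Fr\'echet--Urysohn property~\cite{GerNag}, property $\delta$ to its analogue for iterated limits of partial functions~\cite{OrTs13}, and property $\pi$ to the Pytkeev property~\cite{Sak03,SimTsa}. One has $\gamma\to\delta\to\pi$, the second implication being due to M.~Sakai~\cite{SakQuad}.

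S.~Bardyla, J.~\v Supina, and L.~Zdomskyy~\cite{BSZ} proved that the first implication cannot be reversed under $\pp=\cc$, which settled a problem from~\cite{GerNag}. They also report an unpublished solution under $\CH$ by J.~He, which we have not seen. In~\cite{BSZ}, each point of the example is obtained at the end of its own transfinite decreasing sequence of sets, which attends to interval partitions of $\omega$ one at a time. Property $\delta$ is then checked by closing off under the indices of these partitions and comparing the index of each point with the resulting ordinal. A second construction there (Theorem~7.1 with Corollary~5.4, in the numbering of the arXiv version) uses such sequences inside a recursion over all open covers.

In Section~\ref{S-delta} we show that none of this bookkeeping is needed. List the infinite subsets of $\omega$ as $\set{c_\alpha}{\alpha<\cc}$, and take any infinite $x_\alpha\subseteq c_\alpha$ of density zero which is not split by any $c_\beta$ with $\beta<\alpha$. Then the sets $x_\alpha$, together with the finite sets, form the required example. The requirement of being unsplit is stronger than the one imposed in~\cite{BSZ}, but a single pseudointersection meets it. It also lets us verify property $\delta$ with no reference to the enumeration.

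Several ingredients come from earlier work. Lemma~\ref{intervals} is the lemma of F.~Galvin and A.W.~Miller~\cite[Lemma~1.2]{GM}, essentially in the form given by T.~Orenshtein and B.~Tsaban~\cite[Section~3]{OrTs11}. We include its proof. The cover refuting property $\gamma$ is the standard one from~\cite{GM,BSZ}. Applying Lemma~\ref{intervals} to a growing sequence of small sets goes back to~\cite{OrTs11}. Dividing the intervals into infinitely many groups and taking three successive lower limits is the idea of~\cite{BSZ}.

In Section~\ref{S-pi}, which is not needed for the main theorem, we treat the implication $\delta\to\pi$. It was shown in~\cite{BSZ} to be strict under $\CH$, by means of Kat\v etov power ideals and a countable variant of the Kat\v etov order. We replace these tools by one lemma and weaken the assumption to $\pp=\cc$. The note ends with two questions.

\section{A $\delta$-set that is not a $\gamma$-set}\label{S-delta}

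We regard $\PP(\omega)$ as the Cantor space, so that its subspaces are sets of reals, and we write $\fin$ for the family of finite subsets of $\omega$. Open sets are always taken relative to the subspace $X$ in question. A family $\V\subseteq\PP(X)\setminus\{X\}$ is an \emph{$\omega$-cover} of $X$ if each finite subset of $X$ lies in a member of $\V$. We write $\Liminf_n V_n$ for the set of points belonging to all but finitely many $V_n$, and $\rmL(\V)$ for the closure of $\V$ under this operation. Following~\cite{GerNag}, $X$ is
\begin{itemize}
\item a \emph{$\gamma$-set} if every open $\omega$-cover of $X$ contains distinct sets $V_n$, $n\in\omega$, with $X=\Liminf_n V_n$;
\item a \emph{$\delta$-set} if $X\in\rmL(\V)$ for every open $\omega$-cover $\V$ of $X$.
\end{itemize}

\begin{problem}[J.~Gerlits--Zs.~Nagy]
Does property $\delta$ imply property $\gamma$?
\end{problem}

\begin{theorem}[$\pp=\cc$; S.~Bardyla--J.~\v Supina--L.~Zdomskyy]\label{main}
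Some $\delta$-set $X\subseteq\PP(\omega)$ fails to be a $\gamma$-set.
\end{theorem}

Call a set \emph{small} if its cardinality is less than $\pp$. By the definition of $\pp$, a small family of subsets of a countable set, all of whose finite intersections are infinite, has a \emph{pseudointersection}: an infinite set contained in each member up to finitely many elements. Since $\pp$ is regular and uncountable~\cite{blass}, a countable union of small sets is small. A set $b$ \emph{splits} $x$ if $x\cap b$ and $x\setminus b$ are both infinite.

\begin{lema}[F.~Galvin--A.W.~Miller]\label{intervals}
Let $\fin\subseteq Y\subseteq X\subseteq\PP(\omega)$ with $Y$ small, and let $\V$ be an open $\omega$-cover of $X$. There are distinct sets $V_j\in\V$ and a partition of $\omega$ into finite intervals $J_j$, $j\in\omega$, such that
\begin{enumerate}[(a)]
\item $Y\subseteq\Liminf_j V_j$;
\item if $x\in X$ and $x\cap J_j=\emptyset$, then $x\in V_j$.
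\end{enumerate}
\end{lema}
\begin{proof}
Since $X$ has a countable base, we may assume that $\V$ is countable. Since $X\notin\V$, each finite subset of $X$ lies in infinitely many members of $\V$. Hence the sets $\set{V\in\V}{y\in V}$, $y\in Y$, have a pseudointersection $\W\subseteq\V$. Any sequence of distinct members of $\W$ satisfies~(a).

Put $n_0=0$. Given $n_j$, choose $V_j\in\W$, different from the sets chosen before, which contains the finitely many points $s\subseteq n_j$. As $V_j$ is open, there is $n_{j+1}>n_j$ such that $V_j$ contains every $x\in X$ with $x\cap n_{j+1}\subseteq n_j$. Then $J_j=[n_j,n_{j+1})$ satisfies~(b).
\end{proof}

The next criterion needs no assumption beyond ZFC.

\begin{prop}\label{criterion}
Let $\fin\subseteq X\subseteq\PP(\omega)$. If each subset of $\omega$ splits fewer than $\pp$ members of $X$, then $X$ is a $\delta$-set.
\end{prop}
\begin{proof}
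Let $\V$ be an open $\omega$-cover of $X$.

\begin{clm*}
For each small $Y$ with $\fin\subseteq Y\subseteq X$ there is a small $E\subseteq X\setminus Y$ such that $X\setminus E$ is contained in a member of $\rmL(\V)$.
\end{clm*}

Take $V_j$ and $J_j$ from Lemma~\ref{intervals}, partition $\omega$ into infinite sets $I_n$, $n\in\omega$, and put
\[
b_n=\bigcup_{j\in I_n}J_j,\qquad W_n=\Liminf_{j\in I_n}V_j\in\rmL(\V).
\]
By (a) and (b), $W_n$ contains all points of $Y$ and all $x\in X$ with $x\cap b_n$ finite. Let $E$ be the set of points of $X\setminus Y$ that are split by some $b_n$. It is small by assumption. The sets $b_n$ are pairwise disjoint, so a point split by none of them has infinite intersection with at most one of them. Thus each point of $X\setminus E$ lies in all $W_n$ but at most one, and $X\setminus E\subseteq\Liminf_n W_n\in\rmL(\V)$. This proves the claim.

Apply the claim successively to $Y=\fin\cup\bigcup_{i<k}E_i$ for $k\in\omega$. We get pairwise disjoint small sets $E_k$ and sets $Z_k\in\rmL(\V)$ with $X\setminus E_k\subseteq Z_k$. Each point of $X$ lies in all $Z_k$ but at most one, so $X=\Liminf_k Z_k\in\rmL(\V)$.
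\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\set{c_\alpha}{\alpha<\cc}$ list the infinite subsets of $\omega$. For each $\alpha<\cc$ choose an infinite $x_\alpha\subseteq c_\alpha$ of asymptotic density zero which is not split by any $c_\beta$ with $\beta<\alpha$. To find one, fix a free ultrafilter containing $c_\alpha$. Those sets among $c_\beta$ and $\omega\setminus c_\beta$, $\beta\leq\alpha$, that belong to it form a small family, and any sufficiently sparse infinite subset of a pseudointersection of this family, taken inside $c_\alpha$, will do. Put
\[
X=\fin\cup\set{x_\alpha}{\alpha<\cc}.
\]
The set $c_\beta$ can split only the points $x_\alpha$ with $\alpha\leq\beta$, so $X$ is a $\delta$-set by Proposition~\ref{criterion}.

The sets $V_m=\set{x\in X}{m\notin x}$ are open and omit the point $\{m\}$. They form an $\omega$-cover of $X$, because finitely many sets of density zero cannot cover $\omega$. Every infinite subfamily has the form $\set{V_m}{m\in c_\alpha}$, and $x_\alpha\notin V_m$ for the infinitely many $m\in x_\alpha\subseteq c_\alpha$. Hence $X$ is not a $\gamma$-set.
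\end{proof}

By the results of~\cite{GerNag,Sak03,SakQuad} recalled in the introduction, $\cp{X}$ has the Pytkeev property and is not Fr\'echet--Urysohn. This recovers~\cite[Theorem~2.1]{BSZ} as well.

\section{A $\pi$-set that is not a $\delta$-set}\label{S-pi}

In the formulation of P.~Simon and B.~Tsaban~\cite{SimTsa}, $X\subseteq\PP(\omega)$ is a \emph{$\pi$-set} if every clopen $\omega$-cover of $X$ has countably many infinite subfamilies whose intersections form an $\omega$-cover of $X$. The following was asked in~\cite{SakQuad} and answered negatively under $\CH$ in~\cite[Theorem~6.8]{BSZ}.

\begin{problem}[M.~Sakai]
Does property $\pi$ imply property $\delta$?
\end{problem}

\begin{theorem}[$\pp=\cc$]\label{second}
Some $\pi$-set $X\subseteq\PP(\omega)$ fails to be a $\delta$-set.
\end{theorem}

The role of unsplit sets is now taken by sets with nowhere dense images in $[0,1]$. The link between nowhere dense sets and property $\pi$ comes from~\cite[Proposition~7.2(2)]{BSZ}.

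\begin{prop}\label{criterion-pi}
Let $\fin\subseteq X\subseteq\PP(\omega)$. If for each $f\colon\omega\to[0,1]$ the image $f[x]$ is nowhere dense for all but fewer than $\pp$ points $x\in X$, then $X$ is a $\pi$-set.
\end{prop}
\begin{proof}
Let $\V$ be a clopen $\omega$-cover of $X$, and let $\seqn{q_j}{j}$ list the rationals of $[0,1]$ without repetitions. Given a small $Y$ with $\fin\subseteq Y\subseteq X$, take $V_j$ and $J_j$ from Lemma~\ref{intervals}, and let $f$ have the constant value $q_j$ on $J_j$. The set $E$ of all $x\in X\setminus Y$ with $f[x]$ somewhere dense is small. Consider the countably many infinite families
\[
\V_{O,m}=\set{V_j}{j\geq m,\ q_j\in O},
\]
where $m\in\omega$ and $O\subseteq[0,1]$ is a nonempty open interval with rational endpoints. If $F\subseteq X\setminus E$ is finite, choose $O$ disjoint from $f[x]$ for all $x\in F\setminus Y$. By (b), $F\setminus Y\subseteq V_j$ whenever $q_j\in O$. By (a), it follows that $F\subseteq\bigcap\V_{O,m}$ for large $m$.

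Repeat this for $Y=\fin\cup\bigcup_{i<k}E_i$, $k\in\omega$, to get pairwise disjoint small sets $E_k$. Each finite subset of $X$ misses some $E_k$, so the countably many families obtained at all steps are as required.
\end{proof}

To refute property $\delta$ we use the family $\U$ of all sets $U_m=\set{x\subseteq\omega}{m\notin x}$, $m\in\omega$. The diagonalization below resembles those used for nowhere dense ultrafilters~\cite{Bau} and for higher-dimensional sequential compactness~\cite{KubSze,Barriers}. It relies on the inequality $\pp\leq\bb$, see~\cite{blass}: for any small subset of ${}^\omega\omega$ there is one function that eventually dominates all of its members.

\begin{lema}\label{escape}
Let $\F$ be a small family of functions from $\omega$ to $[0,1]$, and let $W\in\rmL(\U)$. There is a set $x\subseteq\omega$ such that $x\notin W$ and $f[x]$ is nowhere dense for all $f\in\F$.
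\end{lema}
\begin{proof}
Call $y\subseteq\omega$ \emph{thin} if $f[y]$ is nowhere dense for all $f\in\F$. Say that a sequence $\seqn{y_j}{j}$ of subsets of $\omega$ \emph{converges} to $r\in[0,1]^\F$ if, for each $f\in\F$, every neighbourhood of $r(f)$ includes $f[y_j]$ for all but finitely many $j$. The union of a convergent sequence of thin sets is thin: outside any neighbourhood of $r(f)$, its image under $f$ is a finite union of nowhere dense sets.

Call $W\subseteq\PP(\omega)$ \emph{good} if there is a convergent sequence $\seqn{y_j}{j}$ of thin sets such that no element of $W$ includes all but finitely many $y_j$. In that case $x=\bigcup_j y_j$ is thin and $x\notin W$. The constant sequence $y_j=\{m\}$ shows that $U_m$ is good. It therefore suffices to prove that $\Liminf_i W_i$ is good whenever each $W_i$ is.

Let $\seqn{y_{i,j}}{j}$, converging to $r_i$, witness that $W_i$ is good. Take a cluster point $r$ of $\seqn{r_i}{i}$ in the compact space $[0,1]^\F$, and a pseudointersection $I$ of the sets
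\[
\set{i\in\omega}{|r_i(f)-r(f)|<2^{-n}},\qquad f\in\F,\ n\in\omega.
\]
Then $r_i\to r$ along $I$. For $f\in\F$ and $i\in\omega$ choose $g_f(i)$ such that $f[y_{i,j}]$ lies within distance $2^{-i}$ of $r_i(f)$ for all $j\geq g_f(i)$. Let $g$ eventually dominate every $g_f$, and put $z_i=\bigcup_{j\geq g(i)}y_{i,j}$. The sets $z_i$, $i\in I$, are thin and converge to $r$. No element of $W_i$ includes $z_i$. Hence a set including $z_i$ for all but finitely many $i\in I$ lies outside infinitely many $W_i$, and so outside $\Liminf_i W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The members of $\rmL(\U)$ are Borel, so we may write $\rmL(\U)=\set{W_\alpha}{\alpha<\cc}$. Let $\set{f_\alpha}{\alpha<\cc}$ list all functions from $\omega$ to $[0,1]$, where $f_0$ has dense range. By Lemma~\ref{escape}, choose $x_\alpha\notin W_\alpha$ such that $f_\beta[x_\alpha]$ is nowhere dense for all $\beta\leq\alpha$. Then $X=\fin\cup\set{x_\alpha}{\alpha<\cc}$ is a $\pi$-set by Proposition~\ref{criterion-pi}.

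Since $f_0[x]$ is nowhere dense for each $x\in X$, finitely many members of $X$ cannot cover $\omega$. Thus $\V=\set{U_m\cap X}{m\in\omega}$ is an open $\omega$-cover of $X$. The family $\set{W_\alpha\cap X}{\alpha<\cc}$ includes $\V$ and is closed under $\Liminf$. It does not contain $X$, because $x_\alpha\notin W_\alpha$. Hence $X\notin\rmL(\V)$, and $X$ is not a $\delta$-set.
\end{proof}

\section{Questions}

An uncountable $\gamma$-set exists already under $\pp=\bb$, see~\cite{OrTs11}. In the proof of Theorem~\ref{main} we spend one point on each infinite subset of $\omega$, so the full assumption $\pp=\cc$ is used.

\begin{quest}
Does $\pp=\bb$ imply that some $\delta$-set of reals is not a $\gamma$-set?
\end{quest}

Question~3 of~\cite{BSZ} asks whether $\CH$ can be weakened in three general theorems on ideals. Theorem~\ref{second} does this only for their application to Sakai's problem, and we leave the following case of that question open.

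\begin{quest}
Does $\pp=\cc$ suffice for Theorem~6.3 of~\cite{BSZ} in its full generality?
\end{quest}

\end{document}
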